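\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{openproblem}{Open Problem}[section]

\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\reverse}{\mathcal{R}}
\newcommand{\out}[1]{\mathcal{S}^{#1}}
\newcommand{\catalan}{\mathfrak{c}}
\renewcommand{\hat}{\widehat}

\title{Classes and non-classes of sortable permutations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Sorting with two stacks in series is a hard problem, and much of what is known about it concerns restricted devices. West~\cite{We} studied two greedy passes through an increasing stack. Cerbai, Claesson and Ferrari~\cite{CeClF} let the first stack avoid an arbitrary pattern~$\sigma$, and called the result the~$\sigma$\textit{-machine}. The permutations it sorts need not be closed under pattern containment, which raises the question:

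\begin{center}
\textit{For which~$\sigma$ do the~$\sigma$-sortable permutations form a class?}
\end{center}

The answer was found in~\cite{CeClF} and is the main result of Cerbai's thesis~\cite[Section~3.2]{Th}. Let~$\sigma$ have length at least three, and let~$\hat{\sigma}$ be~$\sigma$ with its first two entries swapped. Then the~$\sigma$-sortable permutations form a class if and only if~$\hat{\sigma}$ contains~$231$, and this class is defined by the avoidance of~$132$ and of the reverse of~$\sigma$. In particular, the Catalan numbers count the non-classes. We give a shorter proof of this theorem.

Most of the work lies in the ``only if'' part. In~\cite{CeClF,Th}, five patterns of length three are checked one by one. For longer patterns, two test permutations are built, one for~$\sigma_1<\sigma_2$ and one for~$\sigma_1>\sigma_2$. Each is followed through the stack, and each output is searched for~$231$ by going through the roles its additional entry might play. Cerbai's version for Cayley permutations~\cite{Ce} needs fewer small cases, but it also follows two test permutations step by step. Defant and Zheng~\cite[Lemma~2.4]{DZ} proved an analogue for stacks that avoid~$\sigma$ consecutively. They use the reverse of~$\sigma$ as a test permutation when~$\sigma$ contains~$231$, and then treat three further cases.

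We borrow this use of the reverse from~\cite{DZ}. For the patterns that remain, the two test permutations of~\cite{CeClF} are given by a single formula. Our contribution is to show that this permutation is sortable \textit{without computing its output}: only three entries can change places, only one arrangement of them contains~$231$, and producing that arrangement would put~$\sigma$ in the stack. This one argument replaces both runs of the machine, both searches for~$231$, and the small cases other than~$\sigma=231$. For that pattern we keep the example of~\cite{CeClF}.

Section~\ref{section_prelim} fixes notation. Section~\ref{section_stack} contains two lemmas on the first stack, from which the theorem is deduced in Section~\ref{section_classes}. In Section~\ref{section_sets} we observe that the same proof applies to stacks avoiding several patterns, and Section~\ref{section_open} states the case it leaves open.

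\section{Preliminaries}\label{section_prelim}

We follow the notation of~\cite{Th}. A word of distinct integers is identified with the permutation order isomorphic to it, so that we may use the entry~$0$ without rescaling. We write~$\simeq$ for order isomorphism and~$\reverse(\pi)$ for the reverse of~$\pi$. A word \textit{contains} the pattern~$\tau$ if one of its subsequences is order isomorphic to~$\tau$, and \textit{avoids}~$\tau$ otherwise. The set of permutations avoiding~$\tau_1,\tau_2,\dots$ is~$\Perm(\tau_1,\tau_2,\dots)$. A \textit{class} is a set of permutations that includes all the patterns of its members, and its \textit{basis} consists of the minimal permutations outside it.

The content of a stack is always read from top to bottom. A~$\sigma$\textit{-stack} scans its input from left to right. Let~$x$ be the next entry and~$u$ the current content. If~$xu$ avoids~$\sigma$, then~$x$ is pushed. Otherwise~$x$ is \textit{refused}: the top of the stack is popped to the output and~$x$ is tried again. When the input is exhausted, the stack is emptied. The output on~$\pi$ is denoted by~$\out{\sigma}(\pi)$.

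The~$\sigma$-machine feeds~$\out{\sigma}(\pi)$ to a~$21$-stack. If the result is increasing, then~$\pi$ is~$\sigma$\textit{-sortable}, and~$\Sort(\sigma)$ is the set of such permutations. The only outside result needed for the proof is the following.

\begin{lemma}[Knuth~\cite{Kn}]\label{lemma_knuth}
The output of a~$21$-stack is increasing if and only if its input avoids~$231$. The number of~$231$-avoiding permutations of length~$k$ is the Catalan number~$\catalan_k=\frac{1}{k+1}\binom{2k}{k}$.
\end{lemma}

Thus~$\pi\in\Sort(\sigma)$ if and only if~$\out{\sigma}(\pi)$ avoids~$231$.

From now on, $\sigma=\sigma_1\cdots\sigma_k$ is a permutation of length~$k\ge 3$ and
$$
\hat{\sigma}=\sigma_2\sigma_1\sigma_3\cdots\sigma_k.
$$
The bound on~$k$ is part of the theorem: it is known that~$\Sort(12)=\Perm(213)$ is a class, while~$\Sort(21)$ is not~\cite{CeClF,We}.

\section{Two lemmas on the~$\sigma$-stack}\label{section_stack}

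The first lemma is due to Cerbai, Claesson and Ferrari~\cite{CeClF}, who argue with a leftmost occurrence of~$\reverse(\sigma)$. We look instead at any pop that is immediately followed by a push. The roles of the two entries involved are also recorded, without proof, in~\cite[Section~8.1.1]{Th}.

\begin{lemma}\label{lemma_hat}
If~$\pi$ avoids~$\reverse(\sigma)$, then~$\out{\sigma}(\pi)=\reverse(\pi)$. Otherwise, $\out{\sigma}(\pi)$ contains~$\hat{\sigma}$.
\end{lemma}
\begin{proof}
If no entry is refused, the stack comes to hold~$\reverse(\pi)$ and then outputs it. This happens exactly when~$\reverse(\pi)$ avoids~$\sigma$.

Suppose that some entry~$x$ is refused. Let~$y$ be the last entry popped before~$x$ is pushed, and let~$u$ be the content below~$y$. Then~$xyu$ contains~$\sigma$, whereas~$yu$ and~$xu$ avoid~$\sigma$, since the stack holds each of them at some time. An occurrence of~$\sigma$ in~$xyu$ therefore has the form~$xyv$, with~$v$ a subsequence of~$u$. These entries reach the output in the order~$yxv\simeq\hat{\sigma}$.
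\end{proof}

The second lemma is the core of the proof.

\begin{lemma}\label{lemma_test}
Suppose that~$\sigma$ avoids~$231$ and that~$\sigma=1bw$ or~$\sigma=b1w$, for some entry~$b$ and word~$w$. Then
$$
\pi=\reverse(w)\,0\,b\,1
$$
is~$\sigma$-sortable.
\end{lemma}
\begin{proof}
The words~$0w$, $bw$ and~$1w$ are too short to contain~$\sigma$. Hence the entries of~$w$ are pushed at once and stay at the bottom until the end, and
$$
\out{\sigma}(\pi)=tw,\qquad\text{where~$t$ is a rearrangement of~$0,b,1$.}
$$
Suppose that~$tw$ contains an occurrence of~$231$. Since~$bw$ avoids~$231$, the occurrence uses~$0$ or~$1$. Its last entry, being its smallest, is then~$0$ or~$1$, and so lies in~$t$. Thus the occurrence is~$t$ itself, and~$t=1b0$.

So the last entry of the input is the first to be popped, which means that the stack held~$1b0w$. This is impossible, because~$1b0w$ contains both~$1bw$ and~$b0w\simeq b1w$, one of which is~$\sigma$.
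\end{proof}

\section{Classes and non-classes}\label{section_classes}

We begin with the sufficient condition, which follows from Lemma~\ref{lemma_hat} as in~\cite{CeClF}.

\begin{theorem}\label{theorem_suff}
If~$\hat{\sigma}$ contains~$231$, then~$\Sort(\sigma)=\Perm(132,\reverse(\sigma))$.
\end{theorem}
\begin{proof}
If~$\pi$ contains~$\reverse(\sigma)$, its output contains~$\hat{\sigma}$, and hence~$231$. If not, its output is~$\reverse(\pi)$, which avoids~$231$ exactly when~$\pi$ avoids~$132$.
\end{proof}

Next we turn to the converse.

\begin{theorem}\label{theorem_necess}
If~$\hat{\sigma}$ avoids~$231$, then~$\Sort(\sigma)$ is not a class.
\end{theorem}
\begin{proof}
For~$\sigma=231$ we have~$\out{231}(361425)=165243$ and~$\out{231}(1324)=3421$. So~$361425$ is sortable, but its pattern~$1425\simeq 1324$ is not.

Let~$\sigma\neq 231$ and suppose that~$\Sort(\sigma)$ is a class. Lemma~\ref{lemma_hat} gives
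$$
\out{\sigma}(132)=231\qquad\text{and}\qquad\out{\sigma}(\reverse(\sigma))=\hat{\sigma}.
$$
By the first equality, every sortable permutation avoids~$132$. By the second, $\reverse(\sigma)$ is sortable. Hence~$\sigma$ avoids~$231$, as does~$\hat{\sigma}$. It follows that~$1$ is one of~$\sigma_1,\sigma_2$: otherwise~$\sigma_1\sigma_21$ in~$\sigma$, or~$\sigma_2\sigma_11$ in~$\hat{\sigma}$, would be an occurrence of~$231$. Now Lemma~\ref{lemma_test} provides a sortable permutation that contains~$0b1\simeq 132$, a contradiction.
\end{proof}

Together, the two theorems give the full result of~\cite{CeClF,Th}.

\begin{corollary}\label{corollary_char}
Let~$\sigma$ have length at least three. Then~$\Sort(\sigma)$ is a class if and only if~$\hat{\sigma}$ contains~$231$. In that case its basis is~$\lbrace 132\rbrace$ if~$\sigma$ contains~$231$, and~$\lbrace 132,\reverse(\sigma)\rbrace$ otherwise.
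\end{corollary}

\begin{corollary}\label{corollary_enum}
Let~$k\ge 3$. Exactly~$\catalan_k$ patterns of length~$k$ give a non-class, and exactly~$\catalan_k-2\catalan_{k-1}$ give a class whose basis has two elements.
\end{corollary}
\begin{proof}
The first count holds because~$\sigma\mapsto\hat{\sigma}$ is a bijection. For the second, we must remove from the~$\catalan_k$ patterns~$\sigma$ that avoid~$231$ those for which~$\hat{\sigma}$ avoids it too. As seen above, these have the form~$1bw$ or~$b1w$. An entry~$1$ in the first two positions belongs to no occurrence of~$231$, so the only condition is that~$bw$ avoid~$231$. This gives~$2\catalan_{k-1}$ patterns to remove.
\end{proof}

\section{The~$\Sigma$-machine}\label{section_sets}

This section is not needed for the results above. Let~$\Sigma$ be a set of patterns. A~$\Sigma$\textit{-stack} refuses an entry whenever pushing it would create a pattern of~$\Sigma$, and~$\out{\Sigma}$ and~$\Sort(\Sigma)$ are defined as before~\cite{BCKV,Ber,Th}. We may assume that~$\Sigma$ is an antichain, since its non-minimal members have no effect.

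Forbidding more patterns can change the run of the stack on a test permutation. The proof of Lemma~\ref{lemma_test} does not depend on which run takes place.

\begin{example}
For both~$\sigma=123$ and~$\sigma=213$, the permutation of Lemma~\ref{lemma_test} is~$3021$. The~$123$-stack turns it into~$2103$, the~$213$-stack into~$0123$, and the~$\lbrace 123,213\rbrace$-stack into~$0213$. All three outputs avoid~$231$.
\end{example}

We thus obtain the following extension, which to our knowledge is new.

\begin{theorem}\label{theorem_sets}
Let~$\Sigma$ be an antichain of patterns of length at least three, with~$231\notin\Sigma$. Then~$\Sort(\Sigma)$ is a class if and only if~$\hat{\sigma}$ contains~$231$ for every~$\sigma\in\Sigma$. In that case it consists of the permutations avoiding~$132$ and every~$\reverse(\sigma)$, $\sigma\in\Sigma$.
\end{theorem}
\begin{proof}
The word~$xyu$ in the proof of Lemma~\ref{lemma_hat} is a subsequence of~$\reverse(\pi)$. That proof therefore shows that~$\out{\Sigma}(\pi)=\reverse(\pi)$ if~$\reverse(\pi)$ avoids every pattern of~$\Sigma$, and that otherwise~$\out{\Sigma}(\pi)$ contains~$\hat{\tau}$ for some~$\tau\in\Sigma$ contained in~$\reverse(\pi)$. Sufficiency and the description of the class follow as in Theorem~\ref{theorem_suff}.

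Conversely, suppose that~$\sigma\in\Sigma$ and~$\hat{\sigma}$ avoids~$231$. We have~$\out{\Sigma}(132)=231$, because~$231$ contains no member of~$\Sigma$. We have~$\out{\Sigma}(\reverse(\sigma))=\hat{\sigma}$, because~$\sigma$ contains no other member of~$\Sigma$. Lemma~\ref{lemma_test} holds for the~$\Sigma$-stack as well. Indeed~$0w\simeq 1w$ and~$bw$ are proper patterns of~$\sigma$, so they avoid every member of~$\Sigma$, and the rest of its proof uses only that the stack cannot contain~$\sigma$. The second paragraph of the proof of Theorem~\ref{theorem_necess} now applies unchanged.
\end{proof}

For instance, each of the ten pairs of patterns of length three that omit~$231$ includes one of~$123$, $132$, $213$, $312$, and so gives a non-class.

\section{Open problems}\label{section_open}

The pattern~$231$ is a true exception: among patterns of length three or more, it is the only one whose machine sorts~$132$. Nor can the hypothesis~$231\notin\Sigma$ be dropped from Theorem~\ref{theorem_sets}. Both~$\hat{132}=312$ and~$\hat{231}=321$ avoid~$231$, and yet~$\Sort(\lbrace 132,231\rbrace)=\Perm(1324,2314)$ is a class~\cite{BCKV}.

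\begin{openproblem}
Determine the antichains~$\Sigma$ with~$231\in\Sigma$ for which~$\Sort(\Sigma)$ is a class.
\end{openproblem}

\end{document}
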